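# Minimum Bisection in Subexponential Time on Unit Disk and Unit Ball Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimum Bisection asks for a split of the vertices of a graph into two halves with as few edges between them as possible. On unit ball graphs, this amounts to halving a point set while separating few pairs of nearby points.

Separators made of few cliques give $2^{O(n^{1-1/d})}$-time algorithms for many problems on unit ball graphs in $\mathbb R^d$. They do not suffice for Minimum Bisection, because a bisection may divide one clique in exponentially many ways. To our knowledge, no $2^{O(n^{1-\varepsilon})}$-time algorithm was known, even in the plane.

We solve the problem exactly in time $2^{\tilde O(\sqrt n)}$ on unit disk graphs and in time $2^{\tilde O(n^{2/3})}$ on unit ball graphs in $\mathbb R^3$, given the coordinates. The same bounds hold for Densest $k$-Subgraph, edge expansion and uniform sparsest cut. In $\mathbb R^4$, a $2^{O(n^{1-\varepsilon})}$-time algorithm for Minimum Bisection would give one for 3-SAT with $n$ clauses.

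## 1 Introduction

A common way to partition a point cloud or a wireless network is to join all pairs of points at distance at most one, and then look for a balanced cut with few edges. The resulting graph is a *unit ball graph*, or a *unit disk graph* if the points lie in the plane. In Minimum Bisection, we are given an $n$-vertex graph and seek a set of $\lfloor n/2\rfloor$ vertices with the fewest outgoing edges. Díaz and Mertzios [7] proved that this is NP-hard on unit disk graphs.

We work with a more general problem.

> **Biased Densest $k$-Subgraph**
>
> *Input:* A graph $G=(V,E)$, an integer $k$, and a rational number $w_v$ for each $v\in V$.
>
> *Task:* Find $S\subseteq V$ with $|S|=k$ that maximizes $|E(G[S])|+\sum_{v\in S}w_v$.

For $w=0$ this is Densest $k$-Subgraph. For $w_v=-\deg(v)/2$, the objective is minus half the number of edges leaving $S$. Ranging over $k$ then gives the minimum bisection, the edge expansion and the uniform sparsest cut.

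Our question is in which dimensions these problems have subexponential algorithms. By *subexponential* we mean time $2^{O(n^{1-\varepsilon})}$ for some $\varepsilon>0$.

The standard route to such algorithms is the framework of de Berg et al. [3]. It decomposes the graph along few cliques, and it applies when a solution interacts with each clique in few ways. Koana, Purohit and Simonov [11] extended its reach to Clique Cover in the plane, by computing a short list of relevant partial solutions for each part of the decomposition. Marin and Watrigant [14] obtained subexponential algorithms for further problems, including 2-Subcoloring. Cuts pose a different difficulty. They may split a clique evenly, and the number of cut edges then depends on exactly which vertices go to which side.

The known exact algorithms for Minimum Bisection do not resolve this. Williams [21] solves it on general graphs in time $O(1.74^n)$. Panolan, Saurabh and Zehavi [16] solve it on unit disk graphs in time $2^{O(b)}n^{O(1)}$, where the cut size $b$ can be quadratic in $n$. Densest $k$-Subgraph has an approximation scheme on unit disk graphs [6]. For its special case Maximum Clique, Bonamy et al. [5] gave a $2^{\tilde O(n^{2/3})}$-time algorithm in $\mathbb R^3$.

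**Our results.** We begin with the plane.

**Theorem 1.** *Biased Densest $k$-Subgraph, and hence Minimum Bisection, can be solved deterministically in time $2^{\tilde O(\sqrt n)}$ on $n$-vertex unit disk graphs given with a geometric representation.*

Whether a vertex belongs to an optimal solution is governed by a score that counts its neighbors in the solution. As in approximation schemes for dense instances [2, 10], we estimate scores from small samples and fix the vertices whose side is clear. An exchange argument shows that, on all but $O(\log n)$ cliques, repeating this step recovers the solution exactly. These cliques therefore have short lists of partial solutions, which we combine by dynamic programming as in [3, 11].

The main work concerns one region of constant diameter, where many vertices may remain undecided. There we construct a fractional guess of the solution. We show that the *complement* graph has small treewidth when each vertex is weighted by the uncertainty of this guess.

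In three dimensions the treewidth bound needs a different proof. We show that complements of unit ball graphs in $\mathbb R^3$ exclude a fixed induced minor, and obtain the following.

**Theorem 2.** *Biased Densest $k$-Subgraph, and hence Minimum Bisection, can be solved deterministically in time $2^{\tilde O(n^{2/3})}$ on $n$-vertex unit ball graphs in $\mathbb R^3$ given with a geometric representation.*

We do not prove that the exponents $1/2$ and $2/3$ are optimal. We do show that the pattern $1-1/d$ is unlikely to continue. The reduction is a short application of the four-dimensional embedding of Bonamy et al. [5].

**Theorem 3.** *Let $0<\varepsilon<1$. Suppose that Minimum Bisection can be solved in time $2^{O(n^{1-\varepsilon})}$ on unit ball graphs in $\mathbb R^4$ given with coordinates of $O(\log n)$ bits. Then 3-SAT with $\ell$ clauses can be solved in time $2^{O(\ell^{1-\varepsilon})}$.*

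The conclusion contradicts the Satisfiability Hypothesis of Stearns and Hunt [18]. The recently announced refutations of the Exponential Time Hypothesis leave that hypothesis intact, as they save only polylogarithmic factors in the exponent (see [13]). Under it, Minimum Bisection on unit ball graphs in $\mathbb R^d$ is subexponential exactly when $d\le3$.

## 2 Preliminaries

**Sets and weights.** We identify a vertex set $T$ with its indicator vector $1_T$, and we extend partial functions on $V$ by zero. For functions $\mu,f$ on $V$, we write $\mu(f)=\sum_v\mu_vf_v$. In particular, $\mu(T)$ is the weight of $T$. The notation $\tilde O$ hides powers of $\log n$. Running times omit a factor polynomial in the input length. We assume that $n$ exceeds a suitable constant and that $0<k<n$.

**Unit ball graphs and cells.** The vertices of $G$ are points of $\mathbb Q^d$, possibly coinciding. Two vertices are adjacent if their distance is at most $1$. The complement $H$ of $G$ is the *far graph*. Throughout, **$N(v)$ denotes the neighborhood in $H$**.

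For $d\le3$, tile the space by half-open cubes of side $1/2$. A *cell* is the vertex set of a nonempty cube. Each cell is independent in $H$. Two cells are *close* if they contain vertices at distance at most $1$. A cell is close to at most $\kappa=7^3$ cells, itself included. Cells that are not close are completely joined in $H$.

**Guessing.** We fix an optimal solution $S$ and write $x=1_S$. The two *sides* are $S$ and $V\setminus S$. Our algorithm reads an advice string, and we say that it *guesses* the bits that it reads. In the end all advice strings are tried. An object is *known* if it is computable in polynomial time from the input and the correct advice read so far.

**Lemma 4.** *Let $X\subseteq V$, let $\Delta>0$, and let $\mathcal F$ be a known family of $n^{O(1)}$ sets. By guessing $\tilde O(1+|X|/\Delta)$ bits, we can estimate $|X\cap T|$ for all $T\in\mathcal F$ with error at most $\sqrt{\Delta|X\cap T|}+\Delta$.*

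*Proof.* We may assume $\Delta\le n$. Let $r=\max(1,\lfloor\Delta/(c\log n)\rfloor)$ for a large constant $c$. Form $X'$ by keeping each element of $X$ with probability $1/r$. By the inequalities of Bernstein and Markov, some outcome has $|X'|\le2|X|/r$ and makes all estimates $r|X'\cap T|$ accurate enough. Guess this $X'$. ∎

**Tree decompositions.** We use two standard facts about graphs with vertex weights in $[0,1]$.

- **(T1)** Suppose every induced subgraph, say on $n'$ vertices, has a set of weight at most $a$ whose removal leaves components with at most $\max(1,2n'/3)$ vertices. Then recursion gives a tree decomposition with bags of weight $O((a+1)\log n)$.
- **(T2)** If a tree decomposition with bags of weight at most $a$ exists, then one with bags of weight $O((a+1)\log n)$ can be found in polynomial time.

For (T2), replace a vertex of weight $\sigma$ by a clique of $1+\lfloor n\sigma\rfloor$ copies and run the $O(\log n)$-approximation for treewidth [4]. Then keep in each bag the vertices all of whose copies it contains.

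**Homogeneous pairs.** The following is a case of the density theorem for semi-algebraic graphs. The weighted form follows by repeating points and telling the copies apart by an extra coordinate.

**Theorem 5** (see Fox, Pach and Suk [8, Theorem 1.1]). *For every $\alpha>0$ there is $c>0$ with the following property. Let $\mu,\nu$ be nonnegative rational weights on a finite set $V$ of points in $\mathbb R^3$. Let $\sim$ be the relation "at distance more than $1$" or its negation. If $\sum_{u\sim v}\mu_u\nu_v\ge\alpha\mu(V)\nu(V)$, then there are sets $X,Y$ with $\mu(X)\ge c\mu(V)$ and $\nu(Y)\ge c\nu(V)$ such that $u\sim v$ for all $u\in X$ and $v\in Y$.*

## 3 Subexponential algorithm for unit disks

This section proves Theorem 1. Lemmas 6–10 hold for both $d=2$ and $d=3$, and we use them again in Section 4.

**Scores and exchanges.** On sets of size $k$, the objective differs by a constant from
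$$F(x)=\sum_vw_vx_v-\sum_{uv\in E(H)}x_ux_v .$$
The *score* of $v$ is
$$s(v)=w_v-|S\cap N(v)|=w_v-k+|S\setminus N(v)|.\tag{1}$$
The last term involves only the cells close to the cell of $v$. We guess $\lambda=\min_{v\in S}s(v)$, which takes $O(\log n)$ bits. The *margin* of $v$ is $m(v)=|s(v)-\lambda|$.

**Lemma 6.** *Every $v\notin S$ has $s(v)\le\lambda$. Moreover, if $z(V)=0$ and $x+z\in[0,1]^V$, then*
$$-\sum_{uv\in E(H)}z_uz_v\le\sum_vm(v)|z_v| .$$

*Proof.* Replacing $u\in S$ by $v\notin S$ changes $F$ by at least $s(v)-s(u)$. This gives the first statement.

For the second we use pipage rounding [1]. The function $F$ is convex along every direction $1_{\{u\}}-1_{\{v\}}$. So two fractional coordinates can be moved in opposite directions, without decreasing $F$, until one of them is integral. Hence $F(x+z)\le F(x)$. Finally,
$$F(x+z)-F(x)=\sum_v(s(v)-\lambda)z_v-\sum_{uv\in E(H)}z_uz_v,$$
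and $(s(v)-\lambda)z_v=-m(v)|z_v|$ for every $v$. ∎

Suppose we know an estimate $\hat s(v)$ and an error bound $\delta_v\ge|\hat s(v)-s(v)|$. If $|\hat s(v)-\lambda|>\delta_v$, then the side of $v$ is known. Otherwise $m(v)\le2\delta_v$. To *filter* a set is to keep only its vertices of the second kind.

For a positive integer $\tau$, a known set $U$ is *$\tau$-tight* if $S\setminus U$ is known and
$$\sum_{v\in U}\max(0,m(v)-\tau)\le\tau^2 .$$
In that case,
$$\mu(m)\le\tau\mu(U)+\tau^2\qquad\text{for all }\mu\in[0,1]^U.\tag{2}$$
A cell is *mixed* if it contains at least $4\tau$ vertices of $U$ on each side. The *core* $Z$ consists of the vertices of $U$ in mixed cells.

**Lemma 7.** *Let $U$ be $\tau$-tight, let $b$ be a positive integer, and put $t=4b\tau$. Let $\nu\in[0,1]^U$ be supported on one side of one cell, with $\nu(U)\ge t$. Then every cell contains fewer than $t$ vertices $u\in U$ of the other side with $\nu(N(u))\ge\nu(U)/b$. In particular, mixed cells are pairwise close, so there are at most $\kappa$ of them.*

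*Proof.* Suppose $X$ is a set of $t$ such vertices in one cell. Apply Lemma 6 to $z=\pm(t\nu/\nu(U)-1_X)$, with the feasible sign. By (2), we get $4\tau t=t^2/b\le2\tau t+\tau^2$, which is false. The last statement follows from the case $b=1$. ∎

**Calibrated guesses.** For a vector $y\in[0,1]^R$ and $v\in R$, put
$$\sigma_v=y_v(1-y_v),\qquad p_v=x_v(1-y_v),\qquad q_v=(1-x_v)y_v .$$
The weight $\sigma$ is known whenever $y$ is. The weight $p$ is supported on $S$, the weight $q$ is supported outside $S$, and $x-y=p-q$ on $R$.

Fix a parameter $\Delta$. We say that $y$ is *calibrated on* $f\in[0,1]^R$ if both $p(f)$ and $q(f)$ are within $\sqrt{\Delta\sigma(f)}+\Delta$ of $\sigma(f)$. This implies
$$|x(f)-y(f)|\le2\sqrt{\Delta\sigma(f)}+2\Delta,\tag{3}$$
$$\sigma(f)/2-2\Delta\le p(f),\,q(f)\le2\sigma(f)+2\Delta,\tag{4}$$
$$\sigma(f)/3\le p(f),\,q(f)\le3\sigma(f)\qquad\text{if }\sigma(f)\ge12\Delta.\tag{5}$$
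We say that $y$ is *calibrated across* $T\subseteq R$ if it is calibrated on $T$, $T\cap N(u)$ and $T\setminus N(u)$ for all $u\in V$.

A *test rule* computes a list of functions in $[0,1]^R$ from $y$ and known data, in polynomial time. The next lemma is a boosting argument in the style of [9, 20]. It is essential that the tests may depend on $y$.

**Lemma 8.** *Let $R$ be known, let $\Delta\ge128$, and fix a test rule. By guessing $\tilde O(1+n/\Delta)$ bits, we obtain a vector $y\in[0,1]^R$ that is calibrated on all functions that the rule computes from $y$.*

*Proof.* Put $\Delta_0=\Delta/64$ and $e=p+q=|x-y|$. Start from $y\equiv1/2$, and consider $L=\prod_{v\in R}(1-e_v)$. Initially $L\ge2^{-n}$.

Suppose there are a test $f$, a pointwise product $g\in\{fy,f(1-y)\}$, and a power of two $\eta\in[1/n,1/4]$ with
$$|x(g)-y(g)|>\eta\,e(g)+\Delta_0/\eta .$$
Guess them and the sign of $x(g)-y(g)$. With this sign, replace each $y_v$ by $y_v\pm\eta g_v\sigma_v$. This multiplies the factor of $v$ in $L$ by $1\pm\eta g_v(x_v-y_v)$. Since $\ln(1+t)\ge t-t^2$ for $|t|\le1/4$, the value $\ln L$ grows by at least $\Delta_0\ge2$. Then round $y$ to multiples of $2^{-3n}$. All factors of $L$ are at least $2^{-n}$, so rounding lowers $\ln L$ by at most $1$. As $L\le1$, the process ends after $O(n/\Delta)$ steps of $O(\log n)$ bits each.

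For the two choices of $g$, the quantity $|x(g)-y(g)|$ equals $|q(f)-\sigma(f)|$ and $|p(f)-\sigma(f)|$. At the end, both are at most $\eta e(f)+\Delta_0/\eta$ for every admissible $\eta$. Taking $\eta=1/4$ gives $e(f)\le4\sigma(f)+16\Delta_0$. So both are at most $4\eta\sigma(f)+2\Delta_0/\eta$.

If $\sigma(f)\le16\Delta_0$, then $\eta=1/4$ bounds this by $24\Delta_0\le\Delta$. Otherwise, round $\sqrt{\Delta_0/\sigma(f)}$ down to a power of two. This $\eta$ gives the bound $8\sqrt{\Delta_0\sigma(f)}=\sqrt{\Delta\sigma(f)}$. ∎

By (5), a tested set of large $\sigma$-weight contains much weight from both sides. This makes two kinds of exchanges available.

**Lemma 9.** *Let $U$ be $\tau$-tight and $\Delta\le\tau$. Let $T\subseteq U$ lie in one cell, let $y$ be calibrated across $T$, and let $\sigma(T)\ge216\tau$. Then every cell contains at most $144\tau$ vertices $u\in U$ with $\sigma(T\cap N(u))\ge\sigma(T)/2$.*

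*Proof.* By (5), we have $q(T)\ge72\tau$, and each such $u$ has $q(T\cap N(u))\ge q(T)/18$. The same holds for $p$. Apply Lemma 7 with $b=18$ to $q1_T$ and to $p1_T$. ∎

Write $\operatorname{cost}(T)=\sum_{v\in T}(p_v+q_v)m(v)$.

**Lemma 10.** *There is an absolute constant $C\ge1$ with the following property. Let $Q\subseteq R$ lie in one cell, let $y$ be calibrated across both sets, and let $\sigma(R)\ge36\Delta$. Let $A$ be a cell, and let $\xi\in[0,1]^A$ be rational with $\xi(A)\le\sigma(R)$. Suppose each $u$ in the support of $\xi$ is assigned a set $M(u)\in\{R\cap N(u),R\setminus N(u)\}$ with*
$$\sigma(M(u))\le\tfrac23\sigma(R)\qquad\text{and}\qquad h(u):=\sigma(Q\cap M(u))\ge12\Delta .$$
*Then*
$$\xi(h)\le C\Big(\xi(m)+\operatorname{cost}(Q)+\frac{\sigma(Q)+\xi(A)}{\sigma(R)}\operatorname{cost}(R)\Big).$$

*Proof.* We may assume $\xi\ne0$. Then $\sigma(Q)\ge12\Delta$, and $A$ is not the cell containing $R$. Classify the support of $\xi$ by side and by the choice of $M(u)$. At the loss of a factor $4$, there is only one class. Assume it lies in $S$. In the other case, interchange $p$ and $q$ and negate the vector $z$ below.

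If $M(u)=R\cap N(u)$ on this class, put $(a,b,\iota)=(q,p,1)$. Otherwise put $(a,b,\iota)=(p,q,-1)$. By (5),
$$b(R\setminus M(u))\ge\sigma(R)/9\ge b(R)/27 .$$
Apply Theorem 5 to the weights $\xi_uh(u)$ and $b1_R$. We obtain a subset $X$ of the class and a set $Y\subseteq R$ such that
$$\sum_{u\in X}\xi_uh(u)=\Omega(\xi(h)),\qquad b(Y)=\Omega(\sigma(R)),\qquad Y\cap M(u)=\emptyset\ \text{ for all }u\in X .$$
Define
$$z=-\xi1_X+\iota\Big(a1_Q-\frac{a(Q)}{b(Y)}\,b1_Y\Big)+\frac{\xi(X)}{q(R)}\,q1_R .$$
This vector sums to zero. It is nonpositive on $S$ and nonnegative elsewhere. By (5), the two fractions are $O(\sigma(Q)/\sigma(R))$ and $O(\xi(A)/\sigma(R))$. So the entries of $z$ are $O(1)$, and $\sum_vm(v)|z_v|$ is at most a constant times the bracket in the statement.

Let $u\in X$. In both cases, the middle term of $z$ sums over $N(u)$ to $a(Q\cap M(u))\ge h(u)/3$. The last term is nonnegative. Since cells are independent in $H$,
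$$-\sum_{uv\in E(H)}z_uz_v=\sum_{u\in X}\xi_u\,z(R\cap N(u))=\Omega(\xi(h)).$$
It remains to apply Lemma 6 to a small constant multiple of $z$. ∎

**Finding a tight set in the plane.** With $\tilde O(\sqrt n)$ bits, Lemma 4 gives all scores only up to an error of $n^{3/4}$. To reach $\sqrt n$, we reduce to weights that are cheaper to describe. Call $\mu\in[0,1]^V$ *$K$-thin* if every $v$ in its support has a vertex $u(v)\in N(v)$ with $\mu(N(u(v)))\le K$.

**Lemma 11.** *Let $d=2$, let $\mu$ be $K$-thin, and let $1\le\delta\le K$. By guessing $\tilde O((1+n/K)(K/\delta)^2)$ bits, we can estimate $\mu(N(t))$ for all $t\in V$ with error at most $\delta$.*

*Proof.* Sort the support by the angle of $v-u(v)$. Cut this order into blocks of weight between $K$ and $K+1$, where the last block may be lighter. We claim that every $t\in V$ satisfies
$$\sum_{\text{blocks }I}\min\{\mu(I\cap N(t)),\ \mu(I\setminus N(t))\}<56K .$$

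Suppose not. Each term is at most $K$. So there are four consecutive groups of blocks, each with weight at least $13K$ both inside and outside $N(t)$. Draw $v_i$ from the $i$-th group, independently and proportionally to $\mu$, subject to $v_1,v_3\in N(t)$ and $v_2,v_4\notin N(t)$. Each of the twelve events $v_j\in N(u(v_i))$ with $i\ne j$ has probability at most $1/13$. Fix an outcome in which none occurs.

The disk of radius $1$ around $u(v_i)$ now contains the other three points, but not $v_i$. So $v_i$ is the unique extreme point of the four in direction $v_i-u(v_i)$. Hence $v_1v_2v_3v_4$ is a convex quadrilateral, and its diagonals cross.

For $i\in\{2,4\}$, the points $t$ and $v_i$ are strictly closer to $t$ than to $u(v_i)$. The opposite holds for $v_1$ and $v_3$. Thus the segment $v_1v_3$ avoids the sides $tv_2$ and $tv_4$ of the triangle $tv_2v_4$, but crosses its third side. So $v_1$ or $v_3$ lies in this triangle, and is within distance $1$ of $t$. This contradiction proves the claim.

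Replace each block $I$ by $r$ independent samples drawn proportionally to $\mu$, each of weight $\mu(I)/r$. The resulting estimate of $\mu(N(t))$ is unbiased, and its summands are at most $2K/r$. By the claim, its variance is at most $112K^2/r$. For a suitable $r=O((K/\delta)^2\log n)$, Bernstein's inequality shows that some outcome has error at most $\delta/2$ for all $t$. Guess these samples, and guess the block weights up to $1/(2n)$. ∎

The next lemma is the main step in the plane.

**Lemma 12.** *Let $d=2$ and $\tau\ge\sqrt n$. Let $U$ be $\tau$-tight, let $B$ be a mixed cell, and let $W$ be the set of vertices of $U$ in cells close to $B$. By guessing $\tilde O(n/\tau)$ bits, we can estimate $x(U\cap B\cap N(u))$ for all $u\in W$ with error at most $\tau/(8\kappa)+\delta_B(u)$. Here $\delta_B\ge0$ is known and $\delta_B(W)\le\tau^2/(8\kappa)$.*

*Proof.* Since $B$ is mixed, $\tau\le n$. Put
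$$\gamma=\lceil\log n\rceil^{-3},\qquad\Delta=\gamma^2\tau,\qquad K=24C\tau,\qquad\varepsilon=1/(384\kappa C).$$
To *settle* a known set $T$ means to estimate $x(T\cap N(u))$ for all $u\in W$ with error $O(\gamma\tau)+\gamma\delta_T(u)$, where $\delta_T\ge0$ is known and $\delta_T(W)=O(\tau^2)$. It suffices to partition $U\cap B$ into $O(\log^2n)$ sets and to settle each one.

We run one round for each $J=n,n/2,n/4,\dots$ with $J\ge\tau^2/n$. A round guesses $\tilde O(n/\tau)$ bits and settles $O(\log n)$ sets. It starts with the set $R$ of unsettled vertices and a known set $D\subseteq W$ such that
$$|D|\le144\kappa\tau\qquad\text{and}\qquad|(N(v)\cap W)\,\triangle\,D|\le J\quad\text{for all }v\in R.\tag{6}$$
Initially $R=U\cap B$ and $D=\emptyset$.

*Removing a thin set.* Call $u\in W\setminus D$ *light* if $|N(u)\cap R|\le\tau$. Let $T$ be the set of vertices of $R$ that have a light neighbor. The set $S\cap T$ is $\tau$-thin, so Lemma 11 with $\delta=\gamma\tau$ settles $T$. Remove $T$ from $R$. By (6), the set $W'$ of vertices of $W$ that are not light has size at most $|D|+nJ/\tau=O(nJ/\tau)$.

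*Reducing the margins.* Every remaining $v\in R$ satisfies
$$x(N(v)\cap U)=x(U\setminus W)+x(D)+x\big((N(v)\cap W)\setminus D\big)-x\big(D\setminus N(v)\big).$$
Guess the first two terms. The last two sets lie in $W'$ and have size at most $J$. Lemma 4, applied to $S\cap W'$ with parameter $\varepsilon^2J/16$, therefore gives $s(v)$ with error at most $\varepsilon J$. This takes $\tilde O(n/\tau)$ bits. Filter $R$. The discarded set is settled exactly, and all margins in $R$ are now at most $2\varepsilon J$.

*Calibrating.* Use Lemma 8 to obtain $y\in[0,1]^R$ that is calibrated across $R$ and across the sets $R',Q_0,Q_1,\dots$ defined below. All of them are computed from $y$.

If $\sigma(R)<216\tau$, then (3) settles $R$, and we are done. Otherwise let
$$D'=\{u\in W:\sigma(R\cap N(u))>\sigma(R)/2\}.$$
Lemma 9 gives $|D'|\le144\kappa\tau$. Put $M(u)=R\setminus N(u)$ for $u\in D'$, and $M(u)=R\cap N(u)$ for $u\in W\setminus D'$. For $v\in R$, let
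$$r(v)=|\{u\in W:v\in M(u)\}|=|(N(v)\cap W)\,\triangle\,D'| .$$
The set $R'=\{v\in R:r(v)\le J/2\}$, together with $D'$, satisfies (6) for the next round.

Call a set $Q\subseteq R$ *sparse* if
$$\sum_{u\in W}\max\{0,\ \sigma(Q\cap M(u))-K\}=O(\tau^2).$$
If $y$ is calibrated across a sparse set $Q$, then guessing $x(Q)$ settles it. Indeed, by (3), the value $y(Q\cap M(u))$ estimates $x(Q\cap M(u))$ with error at most $\gamma\sigma(Q\cap M(u))+3\gamma\tau$. In the last round, $R'$ is sparse, because $\sum_{v\in R'}\sigma_vr(v)\le nJ/2<\tau^2$. So in every round it remains to settle $Q_0=R\setminus R'$.

*Peeling.* Given $Q_i$, let $T_i$ be the set of its vertices that have a neighbor $u\in W$ with $\sigma(Q_i\cap N(u))\le K$. If $\sigma(Q_i)>K$ and $\sigma(T_i)>\sigma(Q_i)/2$, put $Q_{i+1}=Q_i\setminus T_i$ and continue. This happens $O(\log n)$ times.

By (4), the weights $p1_{T_i}$ and $q1_{T_i}$ are $3K$-thin. Since $x=y+p-q$, Lemma 11 settles each removed set $T_i$. Let $Q=Q_j$ be the set at which we stop. We finish by showing that $Q$ is sparse.

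*The last set is sparse.* This is clear if $\sigma(Q)\le K$. So assume that $\sigma(Q)>K$ and $\sigma(T_j)\le\sigma(Q)/2$. Put $h(u)=\sigma(Q\cap M(u))$. Call $u\in W$ *heavy* if $h(u)>K$, and let $\Phi$ be the sum of $h$ over the heavy vertices. We show that $\Phi=O(\tau^2)$.

If $v\in Q\setminus T_j$ and $v\in M(u)$, then $u$ is heavy or lies in $D'$. Hence
$$J\sigma(Q)/4\le\sum_{v\in Q\setminus T_j}\sigma_vr(v)\le\Phi+K|D'|.\tag{7}$$
By (2), (5) and the bound on the margins,
$$\operatorname{cost}(Q)\le12\varepsilon J\sigma(Q),\qquad\operatorname{cost}(Q)\le\operatorname{cost}(R)\le\min(12\varepsilon J,7\tau)\,\sigma(R).$$

Fix a cell $A$. Let $n_A$ be its number of heavy vertices, and let $\Phi_A$ be their contribution to $\Phi$. Suppose first that $n_A>\sigma(R)$. Spread the total weight $\xi(A)=\sigma(R)$ evenly over these vertices. Then Lemma 10 and (2) give $K\sigma(R)\le23C\tau\sigma(R)$, contrary to the choice of $K$.

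So we may take $\xi=1$ on the heavy vertices of $A$. Lemma 10 now gives
$$\Phi_A\le C\big(8\tau n_A+\tau^2+24\varepsilon J\sigma(Q)\big).$$
Since $n_A\le\Phi_A/K$, the first term is at most $\Phi_A/3$. Summing over the at most $\kappa$ cells close to $B$, we get
$$\Phi\le2\kappa C\tau^2+J\sigma(Q)/8 .$$
With (7), this yields $\Phi\le4\kappa C\tau^2+K|D'|=O(\tau^2)$. ∎

**Lemma 13.** *For $d=2$, guessing $\tilde O(\sqrt n)$ bits yields a $\tau$-tight set with $\sqrt n\le\tau<2\sqrt n$.*

*Proof.* Filtering with $\hat s=w$ and error $n$ gives a $\tau$-tight set, where $\tau$ is the least power of two with $\tau\ge2n$. We halve $\tau$ as long as $\tau\ge2\sqrt n$.

Let $U$ be $\tau$-tight. By (1), to estimate the score of $u\in U$ it suffices to estimate $x((U\cap B)\setminus N(u))$ for each cell $B$ close to the cell of $u$. If $|B|\le\tau/(8\kappa)$, we use the estimate $0$. There are $O(n/\tau)$ other cells, and for each we guess $x(U\cap B)$.

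If $B$ is not mixed, one side of $U\cap B$ has fewer than $4\tau$ vertices. Lemma 4, applied to that side with parameter $\Theta(\tau)$, achieves error $\tau/(8\kappa)$ with $\tilde O(1)$ bits. If $B$ is mixed, we use Lemma 12.

After filtering, every remaining $u$ has $m(u)\le\tau/4+2\sum_B\delta_B(u)$, where $B$ ranges over the at most $\kappa$ mixed cells. The total excess of the margins over $\tau/2$ is thus at most $\tau^2/4$. So the new set is $(\tau/2)$-tight. ∎

**Decomposing the core.** We separate $H[Z]$ according to the directions of its edges.

**Lemma 14.** *Let $d=2$, let $U$ be $\tau$-tight, and let $\Delta=\tau$. There is a test rule such that, if $y\in[0,1]^Z$ is calibrated on its tests, then $H[Z]$ has a tree decomposition with bags of $\sigma$-weight $\tilde O(\tau)$.*

*Proof.* The *edge vectors* at a vertex $v$ are the vectors $u-v$ for its neighbors $u$. Let $\theta$ be any edge vector of $H[Z]$, and sort $Z$ by increasing inner product with $\theta$. Let $P$ be the shortest prefix whose intersection $T$ with some cell has $\sigma(T)\ge216\tau$. Put
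$$X_\theta=P\cup\{u\in Z:\sigma(T\cap N(u))\ge\sigma(T)/2\},$$
or $X_\theta=Z$ if there is no such prefix. The test rule asks for calibration across all these sets $T$. By Lemma 9, $\sigma(X_\theta)=O(\tau)$.

We claim that in $H[Z]-X_\theta$, the vector $\theta$ is never a nonnegative combination of edge vectors $u_1-v$ and $u_2-v$, even with $u_1=u_2$. Suppose it is. Every $t\in T$ has $\langle t-v,\theta\rangle\le0$, and hence $\langle t-v,u_i-v\rangle\le0$ for some $i$. Then $\|u_i-t\|\ge\|u_i-v\|>1$. So $T\subseteq N(u_1)\cup N(u_2)$, which puts $u_1$ or $u_2$ in $X_\theta$. This proves the claim.

Let $\alpha_0<\dots<\alpha_{r-1}$ be the directions of the edges of $H[Z]$ modulo $\pi$, and put $\alpha_r=\alpha_0+\pi$. Let $X_i=X_\theta\cup X_{-\theta}$ for an edge vector $\theta$ of direction $\alpha_i$, with $X_r=X_0$. By the claim, $H[Z]-X_0-X_i$ has no edge of direction $\alpha_0$ or $\alpha_i$. Also, none of its vertices meets edges with directions in both $(\alpha_0,\alpha_i)$ and $(\alpha_i,\alpha_r)$.

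Now let $Z'\subseteq Z$. Let $L_i$ be the set of endpoints of the edges of $H[Z']-X_0-X_i$ with direction in $(\alpha_0,\alpha_i)$. If $|L_r|\le|Z'|/2$, then $X_0$ is a separator as in (T1). Otherwise, since $L_0=\emptyset$, some $i$ has $|L_i|\le|Z'|/2<|L_{i+1}|$. After deleting $X_0\cup X_i\cup X_{i+1}$, each component with an edge either lies in $L_i$ or avoids $L_{i+1}$. So it has at most $|Z'|/2$ vertices, and (T1) applies. ∎

*Proof of Theorem 1.* We write the proof for $d\in\{2,3\}$ and $\tau=\Theta(n^{1-1/d})$. The plane is used only through Lemmas 13 and 14. We start from the $\tau$-tight set $U$ of Lemma 13.

**Exceptional cells.** Let $t$ be a power of two. Call a cell $A$ *$t$-loose* if there are sets $X_A\subseteq A\cap S$ and $Y_A\subseteq A\setminus S$ of size $t$ with $s(u)-s(v)\le t/2$ for all $u\in X_A$ and $v\in Y_A$. In that case $m(X_A)+m(Y_A)\le t^2/2$.

Any two $t$-loose cells $A,B$ are close. Otherwise Lemma 6 gives
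$$t^2\le m(X_A)+m(Y_B)\qquad\text{and}\qquad t^2\le m(X_B)+m(Y_A),$$
and adding these yields $2t^2\le t^2$. So only $O(\log n)$ cells are $t$-loose for some $t$.

Consider the cells that are not mixed, but are loose for some $t$ or close to a mixed cell. We guess these cells and the restriction of $S$ to them. This takes $\tilde O(\tau)$ bits, since in each of them one side has fewer than $4\tau$ vertices of $U$. Cells that are neither mixed nor guessed are called *open*.

**The core.** Guess $|S\cap Z|$. Every vertex in a cell close to a mixed cell either lies in $Z$ or has a known side. So the numbers
$$w'_v=w_v-|(S\setminus Z)\cap N(v)|,\qquad v\in Z,$$
are known. Apply Lemma 8 on $Z$ with the tests of Lemma 14. As further tests, add the bags of the decomposition of $H[Z]$ that (T2) computes for the weights $\sigma$. This takes $\tilde O(n/\Delta)=\tilde O(\tau)$ bits. By Lemma 14, every bag $T$ has $\sigma(T)=\tilde O(\tau)$.

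Round $y$ to a nearest $0/1$ vector $\bar y$. By (4), the vectors $x$ and $\bar y$ differ on at most $2p(T)+2q(T)\le8\sigma(T)+8\Delta$ vertices of each bag $T$. Only $2^{\tilde O(\tau)}$ assignments to $T$ have this property. Run the usual dynamic program over the decomposition, restricted to these assignments, to maximize $w'(S')-|E(H[S'])|$ over $S'\subseteq Z$ with $|S'|=|S\cap Z|$. The set $S\cap Z$ is among the candidates, so $(S\setminus Z)\cup S'$ is also optimal.

**Lists for open cells.** We show that, for an open cell $A$, a further $\tilde O(1)$ bits determine $S\cap A$. Let the *cell graph* join close cells. For $j=\lceil\log_2n\rceil,\dots,0$, and for each open cell $B$ within distance $j$ of $A$ in this graph, we compute a set $S_j(B)\subseteq B$ with
$$|S_j(B)|=|S\cap B|\qquad\text{and}\qquad|(S\cap B)\setminus S_j(B)|<2^j .$$
Only $O(\log^dn)$ cells are involved, and we guess $|S\cap B|$ for each. For the first value of $j$, any sets of these sizes will do.

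To pass from $j+1$ to $j$, put $t=2^j$. Every cell $B'$ close to $B$ is guessed or open. If it is open, then both set differences between $S\cap B'$ and $S_{j+1}(B')$ have fewer than $2t$ vertices. Apply Lemma 4 to them with parameter $\Theta(t)$. By (1), this gives all scores in $B$ with error at most $t/4$, using $\tilde O(1)$ bits.

Let $S_j(B)$ consist of the $|S\cap B|$ vertices of $B$ with the largest estimates. If $u\in S\cap B$ is omitted and $v\notin S$ is included, then $s(u)-s(v)\le t/2$. Since $B$ is not $t$-loose, fewer than $t$ vertices of $S$ are omitted, as required.

In the end $S_0(A)=S\cap A$. We try all values of these extra bits separately for each $A$. This gives a list of $2^{\tilde O(1)}$ subsets of $A$ that contains $S\cap A$.

**Combining the cells.** Give every mixed or guessed cell a list with one entry, namely its intersection with $(S\setminus Z)\cup S'$. We must choose one entry per cell, with total size $k$, to maximize the original objective. This objective is a sum of terms on the vertices and edges of the cell graph.

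The cell graph is a subgraph of the intersection graph of balls of radius $1$ around the centers of the cubes. Every point lies in $O(1)$ of these balls. Any $n'$ such balls have a balanced separator of size $O(n'^{\,1-1/d})$ [15]. So we can compute a tree decomposition of the cell graph of width $\tilde O(n^{1-1/d})$. Dynamic programming over it finds the best choice in time $2^{\tilde O(\tau)}$.

The global advice has $\tilde O(\tau)$ bits. We try all advice strings, abort runs that exceed the stated time bounds, and return the best set of size $k$ found. The correct advice yields an optimal set. ∎

## 4 Subexponential algorithm for $d=3$

To prove Theorem 2, we need substitutes for Lemmas 13 and 14. The first will come directly from sampling. The second rests on a separator theorem.

**Theorem 15** (Korhonen and Lokshtanov [12]). *For every graph $F$ there is a constant $c$ with the following property. Every graph $G'$ with no induced minor $F$ has a set of at most $c\sqrt{|E(G')|}$ vertices whose removal leaves components with at most $2|V(G')|/3$ vertices.*

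We show that this applies to far graphs. The proof maps edges to their directions, as has been done for diameter graphs [19] and for odd cycles in far graphs [5].

**Lemma 16.** *Let $F$ be obtained from $K_7$ by replacing each edge with a path of length six. No far graph in $\mathbb R^3$ contains $F$ as an induced minor.*

*Proof.* Suppose one does, and restrict it to the union of the branch sets. For a vertex $v$, let $P(v)$ be the set of lines spanned by nonzero nonnegative combinations of the edge vectors at $v$. This is a subset of the projective plane. If $u$ and $v$ are adjacent, then $P(u)$ and $P(v)$ intersect.

We claim that $P(v)\cap P(v')=\emptyset$ if $v$ and $v'$ have graph distance at least four. Put $c=v'-v$. Consider the vectors $a=u-v$ for $u\in N(v)$, and $b=v'-u'$ for $u'\in N(v')$. They all have length more than $1$. The pairs $vv'$, $uv'$, $vu'$ and $uu'$ are not far. So the ball of radius $1$ around $c$ contains $0$, $a$, $b$ and $a+b$. In particular, $\langle a,c\rangle>0$ and $\langle b,c\rangle>0$.

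Shorten all the vectors $a$ and $b$ to a common length $r>1$. By convexity, $\|a+b-c\|\le1$ still holds.

Suppose $P(v)$ and $P(v')$ share a line. Then it contains convex combinations $\bar a$ of the vectors $a$ and $\bar b$ of the vectors $b$. Both have positive inner product with $c$, so they point the same way. Put $\alpha=\|\bar a\|\le r$, $\beta=\|\bar b\|\le r$ and $\rho=\|c\|\le1$. Averaging $\|a+b-c\|^2\le1$ with the product of the two sets of coefficients gives
$$2r^2+2\alpha\beta-2(\alpha+\beta)\rho+\rho^2\le1 .$$
The left side is affine in each of $\alpha,\beta\in[0,r]$. At the corners of this square it takes the values $2r^2+\rho^2$, $r^2+(r-\rho)^2$ and $(2r-\rho)^2$. All exceed $1$, which proves the claim.

Every vertex has another vertex at distance at least four, so its edge vectors lie in an open halfspace. Each $P(v)$ is therefore a convex polygon, possibly degenerate.

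For a vertex $i$ of $K_7$, let $P_i$ be the union of the sets $P(v)$ over the branch sets of $i$ and of its neighbors in $F$. For an edge $ij$, define $P_{ij}$ in the same way from the three middle vertices of its path. All these sets are connected. By the claim, the sets $P_i$ are pairwise disjoint, and so are the sets $P_{ij}$. Moreover, $P_{ij}$ meets $P_l$ exactly when $l\in\{i,j\}$.

Hence $K_7$ is a minor of a graph embedded in the projective plane. This is impossible, since Euler's formula allows at most $18$ edges on seven vertices. ∎

**Lemma 17.** *Let $d=3$, $Z'\subseteq V$ and $\sigma\in[0,1]^{Z'}$. Suppose that $\tau\ge\sqrt n$ and $\sum_{uv\in E(H[Z'])}\sigma_u\sigma_v=O(\tau^2)$. Then $H[Z']$ has a tree decomposition with bags of $\sigma$-weight $\tilde O(\tau)$.*

*Proof.* Replace each $v$ by $1+\lfloor n\sigma_v\rfloor$ coinciding points. The new far graph has $O(n^2\tau^2+n^3)=O(n^2\tau^2)$ edges. By Lemma 16, Theorem 15 and (T1), it has a tree decomposition with $n^{O(1)}$ bags of size $\tilde O(n\tau)$.

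Keep one uniformly random copy of each vertex. This leaves a tree decomposition of $H[Z']$. The weight of a bag is a sum of independent variables in $[0,1]$, with expectation $\tilde O(\tau)$. A Chernoff bound and a union bound over the bags finish the proof. ∎

It remains to show that the core has few far edges in this weighted sense, once a light set is removed.

**Lemma 18.** *Let $d=3$, $\tau=4\lceil n^{2/3}\rceil$ and $\Delta=\lceil n^{1/3}\rceil$. Let $U$ be $\tau$-tight, and suppose that $w'_v=s(v)+x(Z\cap N(v))$ is known for all $v\in Z$. There is a test rule such that, if $y\in[0,1]^Z$ is calibrated on its tests, then $H[Z]$ has a tree decomposition with bags of $\sigma$-weight $\tilde O(\tau)$.*

*Proof.* In this proof, $A$ and $B$ denote intersections of mixed cells with $Z$. Order them linearly so that $A<B$ implies $\sigma(A)\le\sigma(B)$. For $A<B$, put
$$A^B=\{u\in A:\sigma(B\cap N(u))>\sigma(B)/2\}.$$
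Let $M_B(u)=B\setminus N(u)$ for $u\in A^B$, and $M_B(u)=B\cap N(u)$ for $u\in A\setminus A^B$. Let $H'$ be the graph on $Z$ that joins each $u\in A$ to $M_B(u)$, for all $A<B$. Write $N'$ for its neighborhoods, and put
$$g(v)=\sigma(N'(v)),\qquad\Phi=\sum_{uv\in E(H')}\sigma_u\sigma_v=\sigma(g)/2 .$$
We will show that $\Phi=O(n\Delta)$. Let $\varepsilon=1/(320\kappa^2C)$.

*Estimating the scores.* Let $A<B$. For $u\in A$, the number $x(B\cap N(u))$ equals either $x(M_B(u))$ or $x(B)-x(M_B(u))$. For $v\in B$,
$$x(A\cap N(v))=x(A^B)-x(N'(v)\cap A^B)+x\big(N'(v)\cap(A\setminus A^B)\big).$$
Suppose we are given the $O(1)$ counts $x(B)$ and $x(A^B)$. Then each $s(v)$ is a known number plus a signed sum of at most $2\kappa$ terms $x(T)$ with $T\subseteq N'(v)$. Replace these terms by $y(T)$. If $y$ is calibrated on all these sets $T$, then by (3) the error is at most
$$\delta_v=\varepsilon g(v)+8\kappa^2\Delta/\varepsilon .$$
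Filtering splits $Z$ into a set $Z^+\subseteq S$, a set $Z^-$ disjoint from $S$, and a set $Z^*$ on which $m(v)\le2\delta_v$.

*The tests.* For each of the $n^{O(1)}$ possible values of the counts, the rule asks for calibration on the sets $T$, on $Z^+$, $Z^-$ and $g/n$, and across all sets $B$ and $B\cap Z^*$. From now on we use the true counts.

Since $q(Z^+)=p(Z^-)=0$, inequality (4) gives $\sigma(Z\setminus Z^*)\le8\Delta$. Applied to $g/n$, it gives $p(g)+q(g)\le8\Phi+4n\Delta$. Therefore
$$\Gamma:=\sum_{v\in Z^*}(\sigma_v+p_v+q_v)\,m(v)\le20\varepsilon\Phi+O(n\Delta).$$

*Bounding $\Phi$.* A pair $A<B$ contributes $\Phi_{AB}=\sum_{u\in A}\sigma_u\sigma(M_B(u))$ to $\Phi$. If $\sigma(B)<100\Delta$, this is $O(n\Delta)$.

Otherwise, apply Lemma 10 with $Q=R=B\cap Z^*$ and $M(u)=M_B(u)\cap R$. Take $\xi_u=\sigma_u/2$ for those $u\in A\cap Z^*$ with $\sigma(M(u))\ge12\Delta$, and $\xi_u=0$ elsewhere. The hypotheses hold because $\sigma(R)\ge0.9\,\sigma(B)$, while $\xi(A)$ and $\sigma(M(u))$ are at most $\sigma(B)/2$. We obtain
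$$\Phi_{AB}/2-O(n\Delta)\le\xi(h)\le4C\Gamma .$$
Summing over the pairs gives
$$\Phi\le8\kappa^2C\Gamma+O(n\Delta)\le\Phi/2+O(n\Delta).$$
So $\Phi=O(n\Delta)=O(\tau^2)$.

*The decomposition.* Each set $A^B$ has $\sigma$-weight $O(\tau)$. This follows from Lemma 9 if $\sigma(B)\ge216\tau$, and from $\sigma(A)\le\sigma(B)$ otherwise. Outside these sets, $H[Z]$ and $H'$ coincide. Apply Lemma 17 there, and add all the sets $A^B$ to every bag. ∎

*Proof of Theorem 2.* Apply Lemma 4 to $S$ with parameter $n^{1/3}$. With $\tilde O(n^{2/3})$ bits, this gives all scores with error at most $2n^{2/3}$. Filtering yields a $\tau$-tight set for $\tau=4\lceil n^{2/3}\rceil$. Now follow the proof of Theorem 1, with Lemma 18 in place of Lemma 14. The numbers $w'_v$ are known at that point, and $\Delta=\lceil n^{1/3}\rceil$ satisfies both $\Delta\le\tau$ and $n/\Delta\le\tau$. ∎

## 5 Lower bound for $d=4$

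In four dimensions Lemma 16 fails: Bonamy et al. [5] showed that subdividing every edge of any graph twice gives a far graph. We write out a version of their construction in order to bound the bit length.

*Proof of Theorem 3.* The standard reductions through Not-All-Equal 3-SAT [17, Chapter 9] turn a formula with $\ell$ clauses into a Max Cut instance on a loopless multigraph with $O(\ell)$ vertices and edges. Let $G_0$ consist of two disjoint copies of this multigraph. Obtain $H$ by replacing every edge of $G_0$ with a path of length three. Its number of vertices $n$ is even and is $O(\ell)$.

**Correctness.** All three edges of a path can be cut if its ends lie on different sides. If they lie on the same side, the maximum is two. So the maximum cut of $H$ exceeds that of $G_0$ by $2|E(G_0)|$. Using opposite sides in the two copies shows that a bisection attains this maximum.

A bisection that cuts $c$ edges of $H$ cuts $n^2/4-c$ edges of the complement. Hence the minimum bisection of the complement determines the maximum cut of $G_0$.

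**Embedding.** Put $\gamma=1/(4n^2)$. Take the unit vectors in the plane at angles $1/n,2/n,\dots,1$. The inner product of any two of them lies in $[1/2,1-\gamma]$. Assign distinct vectors $a_v$ and $a_e$ from this set to the vertices and edges of $G_0$.

Place each vertex $v$ of $G_0$ at $((\sqrt3-\gamma)a_v,0)\in\mathbb R^2\times\mathbb R^2$. For an edge $e=uv$, place the new neighbor of $u$ at $(-\gamma a_u,a_e)$ and the new neighbor of $v$ at $(-\gamma a_v,-a_e)$.

Every edge of $H$ then has squared length at least $4$. For nonadjacent pairs, the squared distance is at most:

- $3$, for two vertices of $G_0$;
- $4-2\gamma^2(\sqrt3-\gamma)$, for a vertex of $G_0$ and a new vertex;
- $4-2\gamma+4\gamma^2$, for two new vertices.

All three values are at most $4-2\gamma^2$. Divide all coordinates by $\sqrt{4-\gamma^2}$ and round them to $O(\log n)$ bits. The resulting unit ball graph is the complement of $H$, and the theorem follows. ∎
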